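\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\cD}{{\mathcal D}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\mast}{\operatorname{mast}}

\title{On the Extremal Maximum Agreement Subtree Problem\\ and the Pell Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mast(n)$ be the smallest possible size of a maximum agreement subtree (MAST) of two unrooted binary trees on the same $n$ leaves. This function was previously known only up to a constant factor. We show that, for all $n$ outside a set of density zero, $\mast(n)$ is exactly the least $m$ for which the Pell number $P_m$ is at least $n$. For every sufficiently large $n$, it is this value or one less. In particular, $\mast(n)=\log n/\log(1+\sqrt2)+O(1)$. If one of the two trees is required to be a caterpillar, the exact formula holds for every $n$.
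\end{abstract}

\section{Introduction}

Two phylogenetic trees inferred for the same species rarely coincide. A standard way to measure what they share, going back to Finden and Gordon~\cite{FG}, is to prune as few leaves as possible so that the two trees become equal. What remains is a maximum agreement subtree (MAST), and it can be found in polynomial time~\cite{SW}. The basic extremal question is how much agreement is unavoidable.

For rooted trees of arbitrary shape, the answer is only two leaves, as a caterpillar and its reversal show. One must therefore either restrict the shapes or forget the roots. In the first direction, Martin and Thatte~\cite{MT} conjectured that two balanced rooted trees on $n$ leaves agree on at least $n^{1/2}$ leaves. Bordewich, Linz, Owen, St.~John, Semple, and Wicke~\cite{BLO} disproved this by packing many reversed caterpillars into balanced trees.

This paper concerns the second direction, which is the original form of the problem. Let $\mast(n)$ be the minimum size of a MAST of two unrooted binary trees on the same $n$ leaves. In 1992, Kubicka, Kubicki, and McMorris~\cite{KKM} showed that $\mast(n)$ is $\Omega(\sqrt{\log\log n})$ and $O(\log n)$. The lower bound was raised to $\Omega(\log\log n)$ by Steel and Sz\'ekely~\cite{SS}, to $\Omega(\sqrt{\log n})$ by Martin and Thatte~\cite{MT}, and to $\Omega(\log n)$ by Markin~\cite{Markin}. With logarithms to base $2$, Markin's proof gives $\frac1{48}\log n$ for large $n$, while the standard example of a caterpillar and a balanced tree gives an upper bound of about $2\log n$. When one tree is a caterpillar, a lower bound of $\frac13\log n$ is known~\cite{MT}. For recent work on more than two trees, see~\cite{CCF}. We determine $\mast(n)$ exactly for almost all $n$.

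An \emph{unrooted binary phylogenetic $X$-tree} $\cT$ is a tree with leaf set $X$ whose interior vertices all have degree three. For $Y\subseteq X$, the \emph{restriction} $\cT|Y$ is the smallest subtree containing $Y$, with its degree-two vertices suppressed. Given two such trees $\cS$ and $\cT$, we call $Y$ an \emph{agreement set} if $\cS|Y$ and $\cT|Y$ are isomorphic as leaf-labelled trees. The largest size of an agreement set is $\mast(\cS,\cT)$. A tree is a \emph{caterpillar} if its interior vertices lie on one path.

The \emph{Pell numbers} $1,2,5,12,29,70,\ldots$ are given by $P_1=1$, $P_2=2$, and $P_m=2P_{m-1}+P_{m-2}$. With $\rho=1+\sqrt2$, the number $P_m$ is the integer nearest to $\rho^m/\sqrt8$. Put
$$\mu(n)=\min\{m: P_m\ge n\}=\left\lceil \log_\rho\big((2n-1)\sqrt2\,\big)\right\rceil .$$
Our main result is the following.

\begin{theorem}\label{t:main}
We have $\mast(n)\le\mu(n)$ for every $n$, and $\mast(n)\ge\mu(n)-1$ for every sufficiently large $n$. Moreover,
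$$\mast(n)=\mu(n)$$
for all but $O(x/\sqrt{\log x})$ of the positive integers $n\le x$.
\end{theorem}

\noindent Thus $\mast(n)=(0.7864\ldots)\log n+O(1)$. We deduce Theorem~\ref{t:main} from an asymptotic formula for the inverse function. Let $N(m)$ be the largest number of leaves of two trees $\cS$ and $\cT$ with $\mast(\cS,\cT)\le m$.

\begin{theorem}\label{t:inverse}
We have $N(m)\ge P_m$ for every $m$, and $N(m)\le(1+7/\sqrt m\,)P_m$ for every sufficiently large $m$.
\end{theorem}

When one tree is a caterpillar, there is no error term.

\begin{theorem}\label{t:cat}
For every positive integer $m$, the largest number of leaves of a caterpillar $\cS$ and a tree $\cT$ with $\mast(\cS,\cT)\le m$ is exactly $P_m$.
\end{theorem}

We have not been able to remove the error term in general. The following conjecture holds for $m\le3$, since any two trees on six leaves agree on four of them~\cite{BD}.

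\begin{conjecture}
For every positive integer $m$, we have $N(m)=P_m$.
\end{conjecture}

The caterpillar case runs parallel to the Erd\H os--Szekeres problem on convex polygons. Lemma~\ref{l:delannoy} plays the part of the cups--caps theorem~\cite{ES35}, with Delannoy numbers in place of binomial coefficients, and our construction follows the pattern of~\cite{ES60}. Theorem~\ref{t:weighted} is a tree analogue of a conjecture of Erd\H os, Tuza, and Valtr~\cite{ETV}; see also Baek and Balko~\cite{BB}. In passing to arbitrary trees, we use Markin's idea~\cite{Markin} of playing rooted agreement against unrooted agreement, together with a piercing theorem of Tardos~\cite{Tardos}.

Section~\ref{s:prelim} fixes notation. Section~\ref{s:construction} constructs the trees with $P_m$ leaves, and Section~\ref{s:cat} shows that they are optimal when one tree is a caterpillar. Section~\ref{s:general} treats arbitrary pairs and proves Theorems~\ref{t:main} and~\ref{t:inverse}.

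\section{Notation and Preliminaries}\label{s:prelim}

All trees are binary, and they are unrooted unless stated otherwise. We often identify a subtree with its set of leaves.

\paragraph{Branches and rooted trees.} Deleting an edge of a tree leaves two \emph{branches}, each rooted at its end of that edge. Thus every interior vertex is surrounded by three disjoint branches. We \emph{root} a tree by subdividing an edge, and we root it \emph{at a leaf} by subdividing the edge at that leaf. A \emph{pendant subtree} of a rooted tree consists of a vertex and all its descendants. A \emph{rooted agreement set} of two rooted trees is a set on which their restrictions are isomorphic as rooted leaf-labelled trees. The notation $\mast$ always refers to the underlying unrooted trees.

Sets of leaves are \emph{independent} if they lie in pairwise disjoint branches of $\cS$ and in pairwise disjoint branches of $\cT$. Substituting rooted trees for leaves gives the following fact.
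\begin{enumerate}
\item[(A)] Let $Y_1,\ldots,Y_k$ be independent, with each $Y_i$ a non-empty rooted agreement set of its two branches. If choosing one leaf from each $Y_i$ gives an agreement set, then $Y_1\cup\cdots\cup Y_k$ is an agreement set. The condition always holds if $k\le3$.
\end{enumerate}

\paragraph{Caterpillars and chains.} The \emph{spine} of a sequence $(y_1,\ldots,y_k)$ of leaves of $\cT$ is the path from $y_1$ to $y_k$. We say that $\cT|\{y_1,\ldots,y_k\}$ is \emph{the caterpillar $(y_1,\ldots,y_k)$} if the paths from $y_2,\ldots,y_{k-1}$ reach the spine at distinct vertices, in this order. By the Erd\H os--Szekeres theorem~\cite{ES35}, any $m^2+1$ distinct numbers in sequence contain a monotone subsequence of length $m+1$. This gives a second fact.
\begin{enumerate}
\item[(B)] If $\mast(\cS,\cT)\le m$ and both $\cS|Y$ and $\cT|Y$ are caterpillars, then $|Y|\le m^2$.
\end{enumerate}

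Suppose that each leaf of $\cT$ has a numerical \emph{position}. We call $\cT$ \emph{ordered} if the positions are distinct, and then write $y<z$ if $y$ has the smaller position. Let $y_1,\ldots,y_k$ be leaves with strictly increasing positions. They form a \emph{chain} if $\cT$ restricts to the caterpillar $(y_1,\ldots,y_k)$. In a rooted tree, they form a \emph{left chain} if no $y_i$ with $i>1$ is a descendant of the lowest common ancestor of $y_1,\ldots,y_{i-1}$. They form a \emph{right chain} if no $y_i$ with $i<k$ is a descendant of the lowest common ancestor of $y_{i+1},\ldots,y_k$.

Left and right chains are chains, and all three notions are preserved under taking subsequences. The following properties are immediate from the definitions.
\begin{enumerate}
\item[(C1)] Deleting an edge of its spine cuts a chain into a left chain of one branch and a right chain of the other.
\item[(C2)] Let $E$ and $F$ be disjoint branches. A left chain of $E$, followed by at most one leaf outside $E\cup F$, followed by a right chain of $F$, is a chain provided that the positions strictly increase.
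\item[(C3)] In a rooted tree, the left chains that meet both sides of the root are exactly the strictly increasing sequences consisting of a left chain of one side followed by one leaf of the other. For right chains, the single leaf comes first.
\end{enumerate}
If $\cS$ is the caterpillar $(1,2,\ldots,n)$ and leaf $i$ has position $i$, then the agreement sets of $\cS$ and $\cT$ are precisely the chains of $\cT$.

\paragraph{Paths and blocks.} Let $\pi$ be a leaf-to-leaf or root-to-leaf path of $\cS$, with its vertices numbered in order. The \emph{position along $\pi$} of a leaf is the number of the nearest vertex of $\pi$. The leaves with a given position form a \emph{block}. A set $Y$ has \emph{width at most $w$ along $\pi$} if every block contains at most $w$ leaves of $Y$. With these positions, every chain of $\cT$ is an agreement set. If both trees are rooted and $\pi$ starts at the root, then every right chain of $\cT$ is a rooted agreement set. From (B) we obtain the following.
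\begin{enumerate}
\item[(B$'$)] If $\mast(\cS,\cT)\le m$ and $Y$ has width at most $w$ along a path of $\cS$, then every subset of $Y$ on which $\cT$ is a caterpillar has at most $m^2w$ leaves.
\end{enumerate}

\paragraph{Delannoy numbers.} For positive integers $u$ and $v$, let $d(u,1)=d(1,v)=1$ and
\begin{equation}\label{e:del}
d(u,v)=d(u-1,v)+d(u,v-1)+d(u-1,v-1)\qquad(u,v\ge2).
\end{equation}
These are the Delannoy numbers, with indices shifted by one. They count the lattice paths from $(1,1)$ to $(u,v)$ with steps $(1,0)$, $(0,1)$, and $(1,1)$. For a given $m$ and $0\le r\le m$, put
$$G(r)=\sum_{u=1}^r d(u,m+1-u).$$
Sorting the paths that end on the line $u+v=m+1$ by their first step gives the Pell recurrence. Since $d$ is symmetric, it follows that
\begin{equation}\label{e:G}
G(m)=P_m\qquad\text{and}\qquad G(r)+G(m-r)=P_m .
\end{equation}

\section{The Construction}\label{s:construction}

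The building blocks of the construction solve a rooted extremal problem.

\begin{lemma}\label{l:delannoy}
The largest number of leaves of an ordered rooted tree whose left chains have at most $u$ leaves and whose right chains have at most $v$ leaves is $d(u,v)$.
\end{lemma}

\begin{proof}
Call such a tree \emph{$(u,v)$-bounded}. Any two leaves form both a left and a right chain, so the lemma holds if $u=1$ or $v=1$. Let $u,v\ge2$, and use induction on $u+v$.

Let $E$ and $F$ be the two sides of the root of a $(u,v)$-bounded tree, with the first leaf in $E$. If the last leaf is in $F$, then by (C3), $E$ is $(u-1,v)$-bounded and $F$ is $(u,v-1)$-bounded. If the last leaf is in $E$, then $F$ is $(u-1,v-1)$-bounded. In this case, choose $y\in F$. The leaves of $E$ before $y$ form a $(u-1,v)$-bounded tree, and those after $y$ form a $(u,v-1)$-bounded tree. In both cases, (\ref{e:del}) gives the upper bound.

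For the lower bound, let $\cD(u,v)$ be a single leaf if $u=1$ or $v=1$. Otherwise, in Newick notation, let $\cD(u,v)=((A,C),B)$, where
$$A=\cD(u-1,v),\qquad B=\cD(u-1,v-1),\qquad C=\cD(u,v-1),$$
and the leaves are ordered so that $A<B<C$. By (C3), a left chain either lies in one of $A$, $B$, and $C$, or is a left chain of $A$ or $B$ followed by one more leaf. So it has at most $u$ leaves. By symmetry, $\cD(u,v)$ is $(u,v)$-bounded, and it has $d(u,v)$ leaves.
\end{proof}

\begin{theorem}\label{t:construction}
For every positive integer $m$, there is an ordered tree with $P_m$ leaves in which every chain has at most $m$ leaves.
\end{theorem}

\begin{proof}
In the caterpillar $(1,2,\ldots,m)$, replace each leaf $u$ by the rooted tree $\cD_u=\cD(u,m+1-u)$. Order the leaves so that $\cD_1<\cD_2<\cdots<\cD_m$. By (\ref{e:G}), there are $P_m$ leaves.

Consider a chain with at least two leaves that starts in $\cD_u$ and ends in $\cD_v$. Suppose that $u<v$. The chain meets $\cD_u$ in a left chain, $\cD_v$ in a right chain, and each $\cD_j$ with $u<j<v$ in at most one leaf. Its size is at most
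$$u+(v-u-1)+(m+1-v)=m.$$
Now suppose that $u=v$, and cut the spine at its highest vertex in $\cD_u$. The chain consists of a left chain below one child of this vertex, at most one further leaf, and a right chain below the other child. Each of these two chains can be extended by a leaf of the other. Hence the size is at most $(u-1)+1+(m-u)=m$.
\end{proof}

For example, when $m=4$, the caterpillar $(1,2,\ldots,12)$ and the tree
\begin{center}
\texttt{(1,((2,((4,6),5)),3),(((((7,9),8),11),10),12));}
\end{center}
do not agree on any five leaves.

In this construction, the leaves of each $\cD_u$ lie along a path in one tree and form a branch of the other. The roles of the two trees can be exchanged separately for each $u$, and the same count applies. So there are equally good pairs in which neither tree is a caterpillar. The proof of Theorem~\ref{t:inverse} has to allow for them.

\section{Proof of Theorem~\ref{t:cat}}\label{s:cat}

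We prove a stronger statement in which the first and last leaves carry weights. The other leaves are called \emph{inner} and have weight one. The \emph{weight} of a chain is the sum of the weights of its leaves.

\begin{theorem}\label{t:weighted}
Let $\cT$ be an ordered tree with at least two leaves, whose first leaf $a$ and last leaf $b$ have non-negative integer weights $p$ and $q$. If every chain has weight at most $m$, then $\cT$ has at most $G(m-q)-G(p)$ inner leaves.
\end{theorem}

\begin{proof}
Since $(a,b)$ is a chain, $p+q\le m$, so the bound is non-negative. By (\ref{e:G}), it is symmetric in $p$ and $q$. If $p=0$ and there is an inner leaf, delete $a$. The new first leaf has weight one, and both the number of inner leaves and the bound drop by $G(1)=1$. The same applies to $q$. We may therefore assume that $p,q\ge1$, and we use induction on $m-p-q$. We may also assume that there is an inner leaf $y$. Then $(a,y,b)$ is a chain, so $p+q<m$.

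Let $E$ be a branch and $y\in E$ an inner leaf. Let $L_E(y)$ be the largest weight of a left chain of $E$ with no leaf after $y$. Let $R_E(y)$ be the largest weight of a right chain of $E$ with no leaf before $y$. Thus $L_E$ is non-decreasing and $R_E$ is non-increasing. For $p<u\le m-q$, call $E$ \emph{$u$-heavy} if it has an inner leaf $y$ with
$$L_E(y)\ge u\qquad\text{and}\qquad R_E(y)\ge m+1-u.$$
By (C2), two disjoint branches cannot both be $u$-heavy.

\medskip\noindent
\emph{Case 1: for some $c$ with $p<c<m-q$, some branch $E$ is exactly one of $c$-heavy and $(c+1)$-heavy.}

Reversing the order turns $u$-heavy branches into $(m+1-u)$-heavy ones. So we may assume that $E$ is $c$-heavy and not $(c+1)$-heavy. Let $F$ be the complementary branch, and root $\cT$ on the edge between $E$ and $F$. Let $y$ be the first inner leaf of $E$ with $L_E(y)\ge c$. Then $R_E(y)\ge m+1-c$. Let $X_1$ consist of $a$, the inner leaves $z\in E$ with $L_E(z)\le c$, and the inner leaves of $F$ before $y$. Let $X_2$ consist of all other leaves, including $b$.

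Every left chain in $X_1$ has weight at most $c$. By (C3), it suffices to note the following.
\begin{itemize}
\item A left chain in $X_1\cap F$ lies before $y$, so by (C2) its weight is at most $m-R_E(y)\le c-1$. One more leaf brings this to at most $c$.
\item A left chain in $X_1\cap E$ has weight at most $c$. If it is followed by a leaf of $X_1\cap F$, then it lies before $y$. Its weight is then at most $c-1$, by the choice of $y$ and since $p<c$.
\end{itemize}
Similarly, every right chain in $X_2$ has weight at most $m-c$.
\begin{itemize}
\item A right chain in $X_2\cap E$ is either $(b)$ or starts at an inner leaf $z$ with $L_E(z)\ge c+1$. Since $q<m-c$ and $E$ is not $(c+1)$-heavy, its weight is at most $m-c-1$. One more leaf brings this to at most $m-c$.
\item A right chain in $X_2\cap F$ lies after $y$, so its weight is at most $m-L_E(y)\le m-c$. If it is preceded by a leaf $z\in X_2\cap E$, then its weight is at most $m-L_E(z)\le m-c-1$.
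\end{itemize}

Attach a new last leaf of weight $m-c$ to the root of $\cT|X_1$, and a new first leaf of weight $c$ to the root of $\cT|X_2$. By (C1), every chain in either new tree has weight at most $m$. By induction, these trees have at most $G(c)-G(p)$ and $G(m-q)-G(c)$ inner leaves. Adding the two bounds completes this case.

\medskip\noindent
\emph{Case 2: every branch is $u$-heavy either for all $u$ with $p<u\le m-q$ or for none.}

Call branches of the first kind \emph{heavy}. Start at an interior vertex and, whenever one of the three surrounding branches is heavy, step to its root. A single leaf is not heavy, and neither is the complement of a heavy branch. So the walk never turns back, and it stops at an interior vertex surrounded by three branches $E_1,E_2,E_3$ that are not heavy.

Define the \emph{type} of an inner leaf $y\in E_i$ to be $(L(y),R(y))$, where
$$L(y)=\max\{L_{E_i}(y),p\}\qquad\text{and}\qquad R(y)=\max\{R_{E_i}(y),q\}.$$
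If $a\notin E_i$, then $R(y)\le m-p$ by (C2). If $a\in E_i$, then $L_{E_i}(y)\ge p+1$, and so $R(y)<m-p$ because $E_i$ is not $(p+1)$-heavy. Symmetrically, $L(y)\le m-q$. It follows that
$$L(y)+R(y)\le m.$$
Indeed, otherwise $L(y)>p$ and $R(y)>q$, and $E_i$ would be $L(y)$-heavy.

For $p\le j\le m-q$, call $E_i$ \emph{$j$-full} if it has an inner leaf of type $(j,m-j)$. If $p<j<m-q$, then at most two of the three branches are $j$-full. Otherwise, take such leaves $y<y'<y''$ in different branches. A left chain in the branch of $y$, the leaf $y'$, and a right chain in the branch of $y''$ give a chain of weight $m+1$.

At most one branch is $p$-full. To see this, suppose that $y<y'$ have type $(p,m-p)$ and lie in different branches. By the previous inequalities, $a$ lies in the third branch. Then $a$, $y$, and a right chain in the branch of $y'$ give a chain of weight $m+1$. Symmetrically, at most one branch is $(m-q)$-full.

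We can therefore choose $K_1,K_2,K_3\subseteq\{p,\ldots,m-q\}$ such that $j\in K_i$ whenever $E_i$ is $j$-full, each of $p$ and $m-q$ lies in exactly one of these sets, and every other $j$ lies in exactly two. Let
$$J_i=\{j: p\le j<m-q \text{ and } j,j+1\notin K_i\}.$$
Compare types coordinatewise. By Lemma~\ref{l:delannoy}, at most $d(u,v)$ inner leaves of $E_i$ have type at most $(u,v)$. A type with sum less than $m$ is at most $(j,m-1-j)$ for some $j$ with $p\le j<m-q$. This in turn is at most both $(j,m-j)$ and $(j+1,m-j-1)$. Hence the number of inner leaves of $E_i$ is at most
\begin{equation}\label{e:branch}
\sum_{j\in K_i}d(j,m-j)+\sum_{j\in J_i}d(j,m-1-j).
\end{equation}

We can arrange that $J_1,J_2,J_3$ are pairwise disjoint. This is automatic if $m-q\ge p+2$, since one of $j$ and $j+1$ then lies in two of the sets $K_i$. If $m-q=p+1$, it suffices to put $p$ and $p+1$ in different sets. That is possible unless one branch is both $p$-full and $(p+1)$-full. In that event, $a$ lies in another branch $E_i$. This branch has no inner leaf, as such a leaf would have type $(m-q,q)$ and give a second $(m-q)$-full branch. So we may replace its set $J_i$ by the empty set.

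Summing (\ref{e:branch}) over $i$ and using (\ref{e:del}), the number of inner leaves is at most
$$\sum_{u=p+1}^{m-q}\big(d(u-1,m+1-u)+d(u,m-u)+d(u-1,m-u)\big)=G(m-q)-G(p).$$
This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cat}]
The lower bound is Theorem~\ref{t:construction}. The upper bound is trivial for $m=1$. For $m\ge2$, order the leaves along $\cS$ and apply Theorem~\ref{t:weighted} with $p=q=1$. There are at most $G(m-1)-G(1)=P_m-2$ inner leaves.
\end{proof}

\section{Proofs of Theorems~\ref{t:main} and~\ref{t:inverse}}\label{s:general}

The argument has three parts. Lemma~\ref{l:ties} extends Theorem~\ref{t:weighted} to sets of small width along a path. Lemma~\ref{l:decomp} partitions the leaves of any pair of trees into a bounded number of such sets. Finally, we show that these sets fit together in such a way that the bounds for them telescope.

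Throughout this section, $m$ is sufficiently large and all implied constants are absolute. Since $\rho>2.41$, all the exponential error terms below are small compared with $P_m$. We start with three estimates.

\begin{lemma}\label{l:estimates}
For $1\le r\le m$, we have
\begin{enumerate}[{\rm (i)}]
\item $G(r)\le(2em/r)^r$,
\item $G(\lfloor m/3\rfloor)\le m\cdot2.29^m$, and
\item $d(r,m+1-r)\le2P_m/\sqrt m$.
\end{enumerate}
\end{lemma}

\begin{proof}
A lattice path counted by $G(r)$ has fewer than $r$ non-vertical steps. It is determined by their directions and by the coordinate sums at which they start. So $G(r)\le2^r\sum_{i\le r}\binom mi$, which gives (i).

Since $\frac13+\frac12+\frac16=1$, induction gives $d(u,v)\le3^{u-1}2^{v-1}$. So each term of $G(\lfloor m/3\rfloor)$ is at most $12^{m/3}<2.29^m$, which gives (ii).

For (iii), give weight $2^{-k}$ to each of the $P_m$ paths, where $k$ is its number of non-diagonal steps. The total weight satisfies the Fibonacci recurrence and is at most $1.62^m$. So at most $2^{m/2}1.62^m<2.3^m$ paths have $k\le m/2$. Group the other paths according to which of their steps are diagonal. In each group, the proportion with a given endpoint is at most $2^{-k}\binom k{\lfloor k/2\rfloor}\le k^{-1/2}\le\sqrt{2/m}$. This gives (iii).
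\end{proof}

Call a set \emph{thin} along a leaf-to-leaf path if its width is at most $\omega=1.01^m$.

\begin{lemma}\label{l:ties}
Suppose that $\mast(\cS,\cT)\le m$ and that $Y$ is thin along a path $\pi$ of $\cS$. Give the leaves of $Y$ weight one and their positions along $\pi$. Let $a$ and $b$ be new leaves with positions $-\infty$ and $+\infty$ and non-negative integer weights $p$ and $q$. Let $\cT'$ be a tree on $Y\cup\{a,b\}$ with $\cT'|Y=\cT|Y$. If every chain of $\cT'$ has weight at most $m$, then
$$|Y|\le G(m-q)-G(p)+2^m.$$
\end{lemma}

\begin{proof}
Call two leaves \emph{tied} if they have the same position. In three steps, we discard at most $2^m$ leaves so that the remaining ties can be broken without creating a chain of weight greater than $m$. By Theorem~\ref{t:cat}, $|Y|\le\omega P_m$. Direct $\cT'$ away from $a$. By (B$'$), every path from $a$ has $O(m^2\omega)$ vertices.

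\smallskip
\emph{Step 1.} Let $\Sigma$ initially be the vertex set of the path from $a$ to $b$. Suppose that two undiscarded tied leaves have their lowest common ancestor outside $\Sigma$. Choose such a pair for which this ancestor is furthest from $a$, add the path from $a$ to this ancestor to $\Sigma$, and discard the block containing the pair. Repeat for as long as possible.

The chosen pairs lie in different blocks of $\cS$ and in disjoint pendant subtrees of $\cT'$. If there were more than $P_{\lfloor m/2\rfloor}$ of them, then Theorem~\ref{t:cat} and (A) would give an agreement set of size $2(\lfloor m/2\rfloor+1)>m$. So there are at most $\rho^{m/2}$ pairs, and we discard at most $\omega\rho^{m/2}$ leaves.

Now add to $\Sigma$ every vertex with more than $1.6^m$ descendants in $Y$. These vertices lie on at most $|Y|/1.6^m\le\rho^{m/2}$ paths from $a$. Thus $\Sigma$ is connected and $|\Sigma|=O(m^2\omega\rho^{m/2})$. Call the components of $\cT'-\Sigma$ \emph{twigs}. Every leaf of $Y$ lies in a twig. Each twig is a branch with at most $1.6^m$ leaves, and no two of its undiscarded leaves are tied.

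\smallskip
\emph{Step 2.} For a leaf $y$ in a twig $E$, let $L(y)$ be the largest size of a left chain of $E$ with no position greater than that of $y$. Define $R(y)$ symmetrically. Discard every $y$ with $L(y)+R(y)\ge m$.

There are at most $m^2$ possible values of $(L(y),R(y))$. By (C2), three leaves discarded here with the same value cannot lie in three different twigs and three different blocks. So the leaves with a given value are covered by two twigs and two blocks. This step discards at most $2m^2(1.6^m+\omega)$ leaves.

\smallskip
\emph{Step 3.} For a branch $E$ of $\cT'$ and $0\le j\le m$, let $f(E,j)$ be the least position at which a left chain of $E$ of weight at least $j$ ends, if there is one. For every $j$, and for both branches $E$ at every edge that meets $\Sigma$, discard the leaves of $Y$ with position $f(E,j)$. This discards at most $6|\Sigma|(m+1)\omega$ leaves. Since $\omega^2\rho^{m/2}<1.6^m$, the three steps together discard fewer than $2^m$ leaves.

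\smallskip
Break the remaining ties arbitrarily, and suppose that $(y_1,\ldots,y_k)$ is a chain for the new order that avoids the discarded leaves and has weight greater than $m$. In what follows, the word ``chain'' again refers to the original positions.

Suppose first that the spine avoids $\Sigma$. Then it lies in a twig $E$, the sequence contains neither $a$ nor $b$, and $k>m$. If every $y_i$ were in $E$, there would be no ties and the sequence would be a chain, which is impossible. All leaves outside $E$ reach the spine at its highest vertex, so exactly one $y_i$ is outside $E$. Then $(y_1,\ldots,y_{i-1})$ is a left chain of $E$ and $(y_{i+1},\ldots,y_k)$ is a right chain of $E$. Hence $L(y_{i+1})+R(y_{i+1})\ge k-1\ge m$, contrary to Step 2.

So the spine meets $\Sigma$. For $1\le i<k$, choose an edge $e_i$ of the spine that separates $y_1,\ldots,y_i$ from $y_{i+1},\ldots,y_k$. If $y_i$ and $y_{i+1}$ are tied, we choose $e_i$ to meet $\Sigma$. This is possible because the two leaves then lie in different twigs. The path between them, the spine, and $\Sigma$ are therefore pairwise intersecting subtrees, and so have a common vertex.

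Let $E_i$ be the branch at $e_i$ containing $y_1$, and let $w_i$ be the weight of $(y_1,\ldots,y_i)$. We show by induction that $E_i$ has a left chain of weight at least $w_i$ that ends at or before the position of $y_i$. For $i=1$, take $(y_1)$. Given such a chain in $E_i$, we have $w_i\le m$, and there is one that ends strictly before the position of $y_{i+1}$. This is clear if $y_i$ and $y_{i+1}$ are not tied. If they are tied, it holds because Step 3 ensures that $f(E_i,w_i)$ is not their position. For $i<k-1$, appending $y_{i+1}$ gives the required left chain of $E_{i+1}$. For $i=k-1$, it gives a chain of weight at least $w_k>m$, a contradiction.

Thus Theorem~\ref{t:weighted} applies to the undiscarded leaves, and the lemma follows.
\end{proof}

\begin{corollary}\label{c:thin}
Suppose that $\mast(\cS,\cT)\le m$, that $Y$ is thin along a path of $\cS$, and that $\cT$ is rooted. Suppose that the left chains and the right chains of $\cT|Y$ have at most $u$ and $v$ leaves, respectively, where $1\le u,v\le m$.
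\begin{enumerate}[{\rm (i)}]
\item If $u+v>m$, then $|Y|\le G(u)+G(v)-P_m+2^m$.
\item If $u+v\le m$, then $|Y|\le3P_m/\sqrt m$.
\item In either case, $|Y|\le G(u)+2^m$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), join the root of $\cT|Y$ to a new vertex adjacent to leaves $a$ and $b$ of weights $m-v$ and $m-u$. By (C1), a chain containing exactly one of $a$ and $b$ has weight at most $m$. A chain containing both has at most one other leaf, so its weight is at most $2m-u-v+1\le m$. Now apply Lemma~\ref{l:ties} and (\ref{e:G}). For (ii), apply (i) with $m+1-u$ in place of $v$, and use Lemma~\ref{l:estimates}(iii). For (iii), apply (i) with $v=m$.
\end{proof}

To find sets of small width, we use the following theorem. Given two distinct parallel lines, a \emph{$2$-interval} is the union of a closed interval on each.

\begin{theorem}[Tardos~\cite{Tardos}]\label{t:tardos}
If a finite family of $2$-intervals has no $k+1$ pairwise disjoint members, then some set of at most $2k$ points meets every member.
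\end{theorem}

\begin{lemma}\label{l:pierce}
Let $k$ and $s$ be positive integers, and let $\cS$ and $\cT$ be rooted $X$-trees with $\mast(\cS,\cT)\le m$. Suppose that no $k+1$ sets of size $s+1$ lie in pairwise disjoint pendant subtrees in both trees. Then $X$ can be partitioned into at most $8k^2$ sets, each of width at most $m^2s$ along a root-to-leaf path of $\cS$ or $\cT$.
\end{lemma}

\begin{proof}
Place the leaves of $\cS$ and $\cT$ on two parallel lines so that the leaves of every pendant subtree are consecutive. To each set of $s+1$ leaves, associate the $2$-interval spanned by the smallest pendant subtrees of $\cS$ and $\cT$ that contain it. The points given by Theorem~\ref{t:tardos} can be moved to leaves. So there is a non-empty set $K$ of at most $2k$ leaves with the following property: a pendant subtree of $\cS$ and a pendant subtree of $\cT$ that both avoid $K$ share at most $s$ leaves.

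For each leaf $z$ and each of the two trees, choose a leaf of $K$ whose lowest common ancestor with $z$ is as low as possible. These choices partition $X$ into at most $4k^2$ classes. Fix a class, and let $\pi$ and $\pi'$ be the paths in $\cS$ and $\cT$ from the roots to the chosen leaves. Along either path, the block of a leaf $z$ of the class avoids $K$ if $z\notin K$, and equals $\{z\}$ if $z\in K$. Hence at most $s$ leaves of the class have any given pair of positions.

Choose a maximal subset $M$ of the class whose leaves have distinct positions along both paths. By (B), $|M|\le m^2$. The leaves of the class that share their position along $\pi'$ with a member of $M$ form a set of width at most $m^2s$ along $\pi$. Every other leaf of the class shares its position along $\pi$ with a member of $M$, so these leaves form a set of width at most $m^2s$ along $\pi'$.
\end{proof}

\begin{lemma}\label{l:decomp}
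There is an absolute constant $\kappa$ such that the following hold for all rooted $X$-trees $\cS$ and $\cT$ with $\mast(\cS,\cT)\le m$.
\begin{enumerate}[{\rm (i)}]
\item The set $X$ can be partitioned into at most $\kappa$ sets, each of width at most $1.005^m$ along a root-to-leaf path of $\cS$ or $\cT$.
\item If $|X|\ge2.32^m$, then there is a rooted agreement set with more than $m/3$ leaves.
\end{enumerate}
\end{lemma}

\begin{proof}
For $1\le r\le m$, let $Q(r)$ be the largest number of leaves of two rooted trees whose agreement sets have size at most $m$ and whose rooted agreement sets have size at most $r$.

In such a pair, a set of width at most $w$ along a root-to-leaf path has at most $wG(r)$ leaves. To see this, take one leaf of the set from each block that it meets, and restrict the other tree to these leaves. Attach a first leaf of weight $m-r$ at the root and a last leaf of weight zero anywhere. Theorem~\ref{t:weighted} shows that the set meets at most $G(m)-G(m-r)=G(r)$ blocks.

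Let $r\ge2$. Two sets of size $Q(\lfloor r/2\rfloor)+1$ in disjoint pendant subtrees of both trees would give a rooted agreement set of size greater than $r$. So Lemma~\ref{l:pierce} with $k=1$ yields
$$Q(r)\le8m^2\,Q(\lfloor r/2\rfloor)\,G(r).$$
Since $Q(1)=1$, iterating and using Lemma~\ref{l:estimates}(i) gives, for each fixed integer $t\ge2$,
$$\ln Q(\lfloor m/t\rfloor)\le\sum_{i\ge0}\frac m{2^it}\ln\big(2^{i+1}et\big)+O(\log^2m)=\frac{2m}t\ln(4et)+O(\log^2m).$$
Fix $t$ with $\frac2t\ln(4et)<\ln1.004$, and put $s=Q(\lfloor m/t\rfloor)$. Then $m^2s\le1.005^m$.

Let $k=N(t-1)$, which is finite by~\cite{KKM}. Suppose that $k+1$ sets of size $s+1$ lie in pairwise disjoint pendant subtrees of both $\cS$ and $\cT$. Each contains a rooted agreement set with more than $m/t$ leaves. By the choice of $k$, representatives of some $t$ of them form an agreement set. Then (A) gives an agreement set with more than $m$ leaves, a contradiction. So Lemma~\ref{l:pierce} gives (i) with $\kappa=8k^2$.

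Finally, (i) and Lemma~\ref{l:estimates}(ii) give $Q(\lfloor m/3\rfloor)\le\kappa\cdot1.005^m\cdot m\cdot2.29^m<2.32^m$, which is (ii).
\end{proof}

We can now bound the number of leaves of an arbitrary pair.

\begin{proof}[Proof of Theorem~\ref{t:inverse}]
The lower bound follows from Theorem~\ref{t:construction}. For the upper bound, let $\cS$ and $\cT$ be $X$-trees with $\mast(\cS,\cT)\le m$ and $|X|\ge P_m$. By Lemma~\ref{l:decomp}(ii) and (A),
\begin{equation}\label{e:three}
\text{there are no three independent sets, each of size at least $2.32^m$.}
\end{equation}
Root the trees arbitrarily and apply Lemma~\ref{l:decomp}(i). Then forget the roots and extend the paths to leaf-to-leaf paths, which does not increase any width. Let $Y$ be the union of the parts whose paths are in $\cS$, and let $Z=X-Y$.

\medskip\noindent
\emph{Step 1: one path in each tree.} We first prove the following claim. Let $E$ be a branch of $\cT$, or $\cT$ itself with a root. Let $Y_1,\ldots,Y_k\subseteq Y\cap E$, where $k\le3$, each have size at least $2.35^m$. Then $E$ has pairwise disjoint pendant subtrees $E_1,\ldots,E_k$ with $|E_i\cap Y_i|\ge2.32^m$.

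For each $i$, consider the minimal pendant subtrees containing at least $2.32^m$ leaves of $Y_i$. They are pairwise disjoint. If there were at most two, then the vertices with at least $2.32^m$ descendants in $Y_i$ would form two paths from the root. By (B$'$), at most $2m^2\omega$ of the subtrees hanging from these paths meet $Y_i$. This would give $|Y_i|\le2m^2\omega\cdot2.32^m<2.35^m$. So each $i$ has at least three such subtrees. Choose a smallest subtree among all these families, and use it for its own index. It meets at most one member of each other family. Remove those members and repeat with the remaining indices. This proves the claim.

By the claim and (\ref{e:three}), no vertex of $\cS$ is surrounded by three branches that each contain at least $2.35^m$ leaves of $Y$. Hence $\cS$ has a leaf-to-leaf path $\pi$ all of whose blocks contain fewer than $2.35^m$ leaves of $Y$. To find it when $|Y|\ge2$, start at an interior vertex whose three branches each contain at most half of $Y$. Enter the two branches with the most leaves of $Y$, and always continue into the side with more leaves of $Y$. At each interior vertex of this path, the block is the surrounding branch with the fewest leaves of $Y$.

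Discard the leaves of $Y$ in the at most $2\kappa$ blocks of $\pi$ that contain an end of one of the original paths in $\cS$. Every other block of $\pi$ lies inside one block of each original path. So what remains of $Y$ has width at most $\kappa\cdot1.005^m\le\omega$ along $\pi$. In the same way, we make $Z$ thin along a path $\pi'$ of $\cT$.

\medskip\noindent
\emph{Step 2: horizontal and vertical pieces.} Plot each leaf in the plane, with its position along $\pi$ as the horizontal coordinate and its position along $\pi'$ as the vertical coordinate. Choose a maximal set of leaves no two of which share a coordinate. By (B), it has at most $m^2$ members. Draw the horizontal and the vertical line through each member. Every leaf lies on one of these lines.

Discard the leaves of $Y$ on the vertical lines and the leaves of $Z$ on the horizontal lines. There are at most $2m^2\omega$ of them. The lines cut each other into $O(m^4)$ open segments and rays. Discard the leaves on each segment or ray that has fewer than $2.35^m$ remaining leaves, and call the sets of remaining leaves on the others \emph{pieces}. Horizontal pieces are contained in $Y$, and vertical pieces in $Z$. So far we have discarded $O(m^4\cdot2.35^m)$ leaves.

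A horizontal piece $H$ lies strictly to the left or to the right of a vertical piece $V$, and also strictly above or below it. Call the pair $(H,V)$ \emph{increasing} if one is to the left of and below the other, and \emph{decreasing} otherwise.

Suppose that horizontal pieces $H$ and $H'$ lie to the left and to the right of $V$, respectively. We claim that one is above $V$ and the other below. If not, some branch of $\cT$ contains $H\cup H'$ and avoids $V$. By the claim in Step~1, it has disjoint pendant subtrees containing at least $2.32^m$ leaves of $H$ and of $H'$, respectively. Since $H$, $V$, and $H'$ lie in pairwise disjoint branches of $\cS$, this contradicts (\ref{e:three}).

Call a vertical piece \emph{central} if there are horizontal pieces both to its left and to its right. Call a horizontal piece \emph{central} if there are vertical pieces both above and below it. By the last paragraph and symmetry, the pairs containing a given central piece are all increasing or all decreasing.

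This direction is the same for all central pieces. If there are central pieces of both kinds, that is because any two of different kinds form a pair. If no horizontal piece is central, take a leftmost horizontal piece. It lies to the left of all central vertical pieces, and it is above all of them or below all of them, so their directions agree. The remaining case is symmetric. After reversing $\pi'$ if necessary, every pair containing a central piece is increasing.

\medskip\noindent
\emph{Step 3: a staircase.} A \emph{staircase} is a sequence $C_1,\ldots,C_k$ of non-empty unions of pieces, each contained in $Y$ or in $Z$, such that $C_i$ lies strictly to the left of and below $C_{i+1}$. One leaf from each $C_i$ gives an agreement set, so $k\le m$. Any family of pieces with no decreasing pair forms a staircase: list the pieces from left to right and merge consecutive pieces of the same kind. If all pieces are of one kind, we use this staircase and go to Step 4.

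Otherwise, let $Y_{\rm top}$ and $Y_{\rm bot}$ be the unions of the horizontal pieces that are above, respectively below, all vertical pieces. Define $Z_{\rm left}$ and $Z_{\rm right}$ in the same way. These four sets contain all pieces that are not central. Decreasing pairs occur only within the \emph{upper corner} $\{Y_{\rm top},Z_{\rm right}\}$ and within the \emph{lower corner} $\{Y_{\rm bot},Z_{\rm left}\}$.

Call a corner \emph{active} if both its sets have more than $3P_m/\sqrt m$ leaves. From each corner that is not active, discard a set with at most $3P_m/\sqrt m$ leaves. The central pieces and the surviving sets of these corners form a staircase, possibly empty.

If the lower corner is active, put one of its sets at the start of the staircase as a new term. Use $Z_{\rm left}$ if the current first term lies in $Y$, and $Y_{\rm bot}$ otherwise. All pairs between the new term and the old first term are increasing, so we still have a staircase. Then, if the upper corner is active, append one of its sets as a new last term in the same way. Denote the result by $C_1,\ldots,C_k$. It contains every undiscarded leaf, apart from one set of each active corner.

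\medskip\noindent
\emph{Step 4: counting.} Form $\cS^+$ and $\cT^+$ by attaching a new leaf $a$ to the first edge, and a new leaf $b$ to the last edge, of each of $\pi$ and $\pi'$. Let $p_i$ be the largest size of a rooted agreement set in $C_1\cup\cdots\cup C_i$ when both trees are rooted at $b$. Thus $0=p_0\le p_1\le\cdots\le p_k\le m$. We claim that
\begin{equation}\label{e:step}
|C_i|\le G(p_i)-G(p_{i-1})+2^m .
\end{equation}
By symmetry, suppose that $C_i\subseteq Y$. Give $a$ weight $p_{i-1}$ and $b$ weight $m-p_i$. Any chain of $\cT^+|(C_i\cup\{a,b\})$ is an agreement set of $\cS^+$ and $\cT^+$. In both trees, an edge separates $\{a\}\cup C_1\cup\cdots\cup C_{i-1}$ from $C_i\cup\{b\}$. So if the chain contains $a$, then (A) lets us replace $a$ by $p_{i-1}$ leaves of $C_1\cup\cdots\cup C_{i-1}$. The resulting agreement set has at most $m$ leaves if it avoids $b$, and at most $p_i$ leaves other than $b$ if it contains $b$. In both cases, the chain has weight at most $m$. Lemma~\ref{l:ties} now gives (\ref{e:step}).

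Next we claim that, if the upper corner is active, then
\begin{equation}\label{e:upper}
|Y_{\rm top}|+|Z_{\rm right}|\le P_m-G(p_{k-1})+2^{m+1}.
\end{equation}
By symmetry, suppose that $C_k=Z_{\rm right}$. Root both trees at $a$. Let $u$ and $v$ be the largest sizes of a left chain and a right chain of $\cS^+|Z_{\rm right}$, with positions taken along $\pi'$. Since the corner is active, Corollary~\ref{c:thin}(ii) shows that $u+v>m$. Hence
$$|Z_{\rm right}|\le G(u)+G(v)-P_m+2^m .$$
The set $Y_{\rm top}$ lies to the left of and above $Z_{\rm right}$, so in each tree an edge of the path separates the two sets. A left chain of $\cS^+|Z_{\rm right}$ is a rooted agreement set of the two resulting branches that contain $Z_{\rm right}$. Likewise, a left chain of $\cT^+|Y_{\rm top}$, with positions along $\pi$, is a rooted agreement set of the two branches that contain $Y_{\rm top}$. By (A), such a chain has at most $m-u$ leaves. Corollary~\ref{c:thin}(iii) gives $|Y_{\rm top}|\le G(m-u)+2^m$. Therefore, by (\ref{e:G}),
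$$|Y_{\rm top}|+|Z_{\rm right}|\le G(v)+2^{m+1}.$$
A right chain of size $v$ is a rooted agreement set in $C_k$ when both trees are rooted at $a$. So $v+p_{k-1}\le m$ by (A), and (\ref{e:upper}) follows.

If the lower corner is active, the same argument applies with both paths reversed. The number $v$ is then the size of a rooted agreement set in $C_1$ when both trees are rooted at $b$. So $v\le p_1$, and
\begin{equation}\label{e:lower}
|Y_{\rm bot}|+|Z_{\rm left}|\le G(p_1)+2^{m+1}.
\end{equation}

Now sum (\ref{e:step}) over $i$. If the lower corner is active, use (\ref{e:lower}) in place of the term $i=1$. If the upper corner is active, use (\ref{e:upper}) in place of the term $i=k$. When both are active, $k\ge2$, so these are different terms. The sum telescopes, and there are at most $P_m+(m+2)2^m$ undiscarded leaves. Adding the discarded leaves gives
$$|X|\le P_m+\frac{6P_m}{\sqrt m}+O\big(m^4\cdot2.35^m\big)\le\Big(1+\frac7{\sqrt m}\Big)P_m ,$$
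as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Restricting two trees to a subset of their leaves cannot enlarge a MAST. So $\mast(n)$ is the least $m$ with $N(m)\ge n$, and $N(m)\ge P_m$ gives $\mast(n)\le\mu(n)$.

Let $n$ be large and write $\mu(n)=m+1$, so that $P_m<n\le P_{m+1}$. By Theorem~\ref{t:inverse}, $N(m-1)\le2P_{m-1}\le P_m<n$, and hence $\mast(n)\ge m$. Moreover, $\mast(n)=m+1$ unless $n\le(1+7/\sqrt m\,)P_m$. The number of exceptions up to $x$ is therefore at most
$$O(1)+\sum_{m:\,P_m<x}\frac{7P_m}{\sqrt m}=O\Big(\frac x{\sqrt{\log x}}\Big),$$
which proves the theorem.
\end{proof}

\end{document}
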